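\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Zh}{\widehat Z}
\newcommand{\rph}{r_{\rm ph}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Ergodicity of relativistic fluid flows with pressure outside of a Kerr black hole with random boundary forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ultra-relativistic Euler equations outside a Kerr black hole, with no symmetry assumption, when fluid is injected across a sphere $r=r_*$ by a stationary random source. Suppose that the sphere encloses the photon orbits and that the source is smooth, bounded and sufficiently fast; its fluctuations may be large. We prove the one-force-one-solution principle: there is a unique stationary solution, and it attracts, at an algebraic rate, every entropy solution whose initial data have finite weighted energy. The data may be arbitrarily large and may contain shocks and vacuum, and uniqueness for the Cauchy problem is not needed. On a Schwarzschild background the same holds at every supersonic injection speed if the fluctuations are small. The proof rests on an exact sum-of-squares formula, which reduces the nonlinear relative entropy balance to a multiplier identity for the linear wave equation. We also show that the condition on $r_*$ is sharp.
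\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and objectives}

Does a randomly driven compressible fluid forget its initial state? The strongest affirmative answer is the \emph{one-force-one-solution principle} (1F1S): the history of the forcing determines a single flow, which attracts all the others. This principle is known for Burgers and Hamilton--Jacobi equations in many settings \cite{EKMS,IK,B07,BCK,Li}. Its proofs use a variational formula or a comparison principle, and neither is available for gas dynamics.

Bakhtin and LeFloch \cite{BL} raised the question for a fluid outside a black hole, driven by random data on a sphere $r=r_*$. They proved 1F1S under a condition that holds when the source is strong enough. Their background is Schwarzschild, their flows are spherically symmetric, and their fluid has no pressure, so that the velocity solves a scalar equation of Burgers type.

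Much less is known about the Euler system itself. Outside a Schwarzschild black hole, spherically symmetric flows of bounded variation were constructed in \cite{LX1}, and their late-time behavior was explored numerically in \cite{LX2}; for dust, see \cite{LMW}. In one space dimension, time-periodic inflow produces time-periodic classical solutions that are stable under small perturbations \cite{Yuan,YZS}. Stability on finite time intervals among rough solutions of the one-dimensional inflow problem is proved in \cite{KMOV}, and long-time behavior under noise and friction is studied in \cite{DKTCT}. In several dimensions there is a further obstacle: entropy solutions of the compressible Euler equations need not be unique \cite{DS}.

The objective of this paper is to prove 1F1S for a fluid \emph{with pressure}, in $3+1$ dimensions \emph{without symmetry}, outside a \emph{rotating} black hole. We treat the radiation fluid, whose pressure is one third of its energy density. This is the standard model of relativistic winds and fireballs \cite{Pac,PSN}. Our main result, Theorem~\ref{thm:main}, applies when $r_*$ exceeds the radius $\rph$ of the outermost photon orbit and the source is smooth, bounded and fast. It gives a stationary random wind that attracts all entropy solutions with data of finite weighted energy, including measure-valued ones. Shocks, vacuum and any non-uniqueness of the evolution thus disappear from every bounded region as time goes on. To our knowledge, this is the first 1F1S theorem for a multidimensional compressible Euler system with pressure. We stress that the attracting wind itself is free of shocks. Sources that keep producing shocks are not covered.

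We use the relative entropy method of Dafermos \cite{Daf} and DiPerna \cite{DiP}, which extends to measure-valued solutions \cite{BDS}. It usually gives a bound that grows exponentially in time. The closest precedent for a favorable sign in several dimensions is the stability of planar rarefaction waves \cite{CC,FK}. Our main new ingredient is Lemma~\ref{lem:squares}: in suitable variables, the relative entropy current of the radiation fluid is \emph{exactly} quadratic, and is essentially the energy current of a scalar field. Hence the $r^p$-weighted method of Dafermos and Rodnianski \cite{DR} applies to weak solutions of any size. The difficulty is that the multiplier has to be parallel to the velocity of the random wind. We find such a multiplier, and its positivity holds precisely outside the photon orbits. The wind is constructed up to null infinity by means of conformal invariance, which was used for cosmological radiation fluids in \cite{LV,Speck}. This construction is a rigorous version of the frozen-pulse approximation of \cite{PSN}.

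Section~\ref{sec2} describes the model. In Section~\ref{sec3} we formulate the initial-boundary value problem, solve it for arbitrary data, and derive the relative entropy formula and a decay criterion. Section~\ref{sec4} contains the statement and proof of the main theorem. In Section~\ref{sec5} we show that two of its hypotheses are sharp. In particular, and unlike in \cite{BL}, a source close to the horizon can sustain two different flows, however fast it is.

\section{The relativistic fluid model}\label{sec2}

\subsection{The Kerr background geometry}

Fix $M>0$ and $|a|\le M$, and set $\Delta=r^2-2Mr+a^2$ and $\Sigma=r^2+a^2\cos^2\vartheta$. In outgoing coordinates $(\tau,r,\vartheta,\varphi)$ the Kerr metric is $\Sigma g$, where
\begin{equation}\label{metric}
\begin{gathered}
g^{-1}=-2\,\ell\odot n+e_1\odot e_1+e_2\odot e_2,\qquad \ell=\Sigma\,\del_r,\\
n=\frac1\Sigma\Big((r^2+a^2)\del_\tau+a\del_\varphi-\frac\Delta2\del_r\Big),\qquad
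e_1=\del_\vartheta,\qquad e_2=a\sin\vartheta\,\del_\tau+\frac{\del_\varphi}{\sin\vartheta},
\end{gathered}
\end{equation}
and $Y\odot Y'=\frac12(Y\otimes Y'+Y'\otimes Y)$. Our equations will be conformally invariant, so \emph{we work with the metric $g$ throughout}. The fields $\ell$ and $n$ are the outgoing and ingoing principal null directions, and $g(\ell,n)=-1$. The plane field $H=\{\ell,n\}^\perp$ is spanned by $e_1,e_2$ and is smooth across the axis.

The fluid occupies $\Mc=\{r\ge r_*\}$, where $r_*>2M$. There the Killing field $\del_\tau$, which generates time translations, is timelike. Let $t=\tau+\int_{r_*}^r(r^2+a^2)\Delta^{-1}dr$ be the Boyer--Lindquist time. Both $t$ and $t+r$ have timelike gradients. The volume form is $dV=dt\,d\sigma$, with $d\sigma=\Sigma^{-1}\sin\vartheta\,dr\,d\vartheta\,d\varphi$. The outermost circular photon orbit \cite{BPT} has radius $\rph\in[3M,4M]$, given by
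\[
\rph(\rph-3M)^2=4Ma^2 .
\]

Put $s=1/r$ and $s_*=1/r_*$. In the coordinates $(\tau,s,\vartheta,\varphi)$, the objects $g,\ell,n,H$ extend smoothly to $\Mb=\R\times[0,s_*]\times S^2$, whose boundary $s=0$ is future null infinity. We decompose vectors as $y=y_\ell\ell+y_H+y_nn$ and use the two norms
\[
|y|^2=y_\ell^2+|y_H|^2+y_n^2,\qquad \|y\|^2=y_\ell^2+|y_H|^2+s^2y_n^2 .
\]
All $C^k$ norms and $O(\cdot)$ symbols refer to $|\cdot|$ and are uniform in $\tau$.

For a vector field $Y$, let $\pi_Y=\frac12\mathcal L_Yg$, and let $\pi_Y^\circ$ be its trace-free part. We have
\begin{equation}\label{geo1}
\nabla_\ell\ell=0,\qquad \nabla_nn\parallel n,\qquad \pi_\ell|_{H\times H}=0 .
\end{equation}
The first identity holds because $\ell^\flat=-d\tau+a\sin^2\vartheta\,d\varphi$ is null and $\iota_\ell\,d\ell^\flat=0$. The second follows from the reflection isometry of Kerr, which exchanges the two principal directions. The third holds because $[\ell,e_1]$ and $[\ell,e_2]$ are parallel to $\ell$. Directly from \eqref{metric},
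\begin{equation}\label{geo2}
-\ell(s)\asymp1,\qquad ds|_H=0,\qquad n(s)=O(s^2),\qquad -\nabla t=\ell(t)\,n+O(1),\qquad \ell(t)\asymp s^{-2}.
\end{equation}

\subsection{The ultra-relativistic Euler system}

A fluid state is a future timelike vector $\beta$, the entropy variable of \cite{RS}. Its temperature is $\theta=(-g(\beta,\beta))^{-1/2}$ and its four-velocity is $u=\theta\beta$. The pressure is $\theta^4$, the energy density is $3\theta^4$, and the sound speed is $1/\sqrt3$. Define
\[
T(\beta)=\theta^4(4\,u\otimes u+g^{-1}),\qquad S(\beta)=4\theta^3u,\qquad X(\beta)=\theta^3u .
\]
Vacuum corresponds to $T=S=0$. The Euler equations and the entropy inequality are
\begin{equation}\label{euler}
\dv T=0,\qquad \dv S\ge0 .
\end{equation}
A conformal change of metric, with the vector $\beta$ fixed, preserves the densities $T^i{}_j\,dV$, $S\,dV$ and $X\,dV$. Since $T$ is trace-free, it preserves \eqref{euler}.

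Differentiation gives $\del X^i/\del\beta_j=T^{ij}$ and $\del T^{ij}/\del\beta_k=4\theta^5\Ac^{ijk}$, where
\[
\Ac^{ijk}(\beta)=6u^iu^ju^k+g^{ij}u^k+g^{ik}u^j+g^{jk}u^i .
\]
A $C^1$ field $\xi$ is therefore a solution if and only if
\begin{equation}\label{sym}
\Ac^{ijk}(\xi)\,(\pi_\xi)_{ik}=0,\qquad\text{or equivalently}\qquad \pi_\xi^\circ(\xi,\cdot)=0 .
\end{equation}
To see the equivalence, contract the first equation with $\xi_j$ and substitute the result back. For a solution, $\dv X(\xi)=T(\xi)\cdot\nabla\xi=0$.

The system \eqref{sym} is symmetric. For a covector $\zeta=(\zeta_0,\vec\zeta\,)$ written in the rest frame, the quadratic form of $\Ac^{ijk}\zeta_i$ is $3\zeta_0y_0^2+\zeta_0|\vec y|^2+2y_0\,\vec\zeta\cdot\vec y$. Hence
\begin{equation}\label{hyp}
\Ac^{ijk}\zeta_i\ \text{ is positive definite if and only if }\ \sqrt3\,\zeta_0>|\vec\zeta\,| .
\end{equation}

The conserved variable is the future causal vector $P=T(dt,\cdot)$. We measure its size by
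\[
\Nc(P;R)=\int_{r\le R}-g(P,L)\,d\sigma,\qquad \Nc_\kappa(P)=\int -r^\kappa g(P,L)\,d\sigma,\qquad L=s^2(\ell+n).
\]
In physical terms, $-g(P,L)\,d\sigma$ is comparable to $(e-e_{\rm out}+r^{-2}e)\,d^3x$, where $e$ is the energy density and $e_{\rm out}$ is the momentum density along $\ell$. So $\Nc_\kappa$ is finite whenever $\int r^\kappa e\,d^3x$ is. It also allows an infinite amount of outgoing energy.

\subsection{Steady radial flows on a Schwarzschild background}\label{sec:steady}

Let $a=0$, $\varrho^2=r^3/(r-2M)$ and $x=t-\tau$. Then $\varrho^2g=-dt^2+dx^2+\varrho^2g_{S^2}$, and $\del_x\log\varrho=(r-3M)/r^2$. In the coordinates $(t,x)$, the smooth steady radial outflows with speed $v\in(0,1)$ are
\begin{equation}\label{steady}
\xi=c_0\,\frac{\del_t+v\,\del_x}{1-v^2},\qquad \varrho^2h(v)=C_0,\qquad h(v)=v(1-v^2),
\end{equation}
with constants $c_0,C_0>0$. Indeed, these relations say that the energy flux $4C_0/c_0^4$ and the entropy flux $4C_0/c_0^3$ per unit solid angle are constant.

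Suppose that $v>1/\sqrt3$ at some radius beyond $3M$. From there on $v$ increases, it is a smooth function of $s$ up to $s=0$, and $1-v\asymp s^2$. Since $\ell=\varrho^2(\del_t+\del_x)$ and $n=\frac12(\del_t-\del_x)$,
\[
\xi=c_0\Big(\frac{v(1+v)}{2C_0}\,\ell+\frac{n}{1+v}\Big).
\]
Thus $\xi$ is smooth and timelike up to null infinity.

\section{A relative entropy formula for the Euler--Kerr model}\label{sec3}

\subsection{Formulation of the problem}

Let $\beta_*$ be a $C^1$ future timelike field along the boundary $r=r_*$. The \emph{relative entropy current} of a pair $(T,S)$ with respect to a future timelike field $\xi$ is
\begin{equation}\label{J}
J=X(\xi)-S-T(\xi^\flat,\cdot).
\end{equation}
We write $J(\phi)=d\phi(J)$ and $J^t=dt(J)$, and likewise for other vectors.

A shock may reach the boundary, so we cannot insist that $\beta=\beta_*$ there. We impose the boundary entropy inequality of Dubois and LeFloch \cite{DL}, which reads $dr(J)\le0$ for $\xi=\beta_*$. It holds in particular when $\beta=\beta_*$.

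\begin{definition}\label{def}
An \emph{entropy solution} on a time interval is a pair $(T,S)$, consisting of a symmetric tensor and a vector, with the following properties. The components are Radon measures on $\{r\ge r_*\}$, written as generalized densities against $d\sigma$, which are weakly measurable and locally bounded in $t$. Moreover:
\begin{enumerate}
\item[(a)] If $A,B,c$ are continuous fields and $A\cdot T(\beta)+B\cdot S(\beta)+c\ge0$ for all states $\beta$ at all points, then $A\cdot T+B\cdot S+c\ge0$ as a measure.
\item[(b)] $\dv T=0$ in the region $r>r_*$.
\item[(c)] For every future timelike $\xi\in C^1$ equal to $\beta_*$ on $r=r_*$, and every $0\le\phi\in C^1_c$, which need not vanish on $r=r_*$,
\[
\int\Big(J(\phi)+\phi\big(\dv X(\xi)-T\cdot\nabla\xi\big)\Big)\,dV\ge0 .
\]
\end{enumerate}
The solution has initial data $\beta_0$ at time $t_0$ if, in addition, $P(t)\rightharpoonup P_0:=T(\beta_0)(dt,\cdot)$ in $r>r_*$ as $t\downarrow t_0$, and (c) holds for test functions that need not vanish at $t_0$, with the term $\int_{t=t_0}\phi J^t\,d\sigma$ of the data added on the left.
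\end{definition}

Ordinary weak solutions $(T(\beta),S(\beta))$, with vacuum allowed, satisfy (a) trivially. When they have boundary traces, (c) is the integrated form of $\dv S\ge0$ and of the Dubois--LeFloch condition. Condition (a) also admits the oscillations and concentrations that arise in weak limits. By (b), we may take $P(t)$ weakly continuous in $t$ on $r>r_*$. We write $\|\cdot\|_R$ for the total variation norm on $\{r_*<r<R\}$.

\subsection{Existence theory for arbitrary data}

\begin{theorem}[Global existence]\label{thm:exist}
For all measurable initial data $\beta_0$ with locally integrable $P_0$, vacuum being allowed, there is an entropy solution on $(t_0,+\infty)$.
\end{theorem}

\begin{proof}
We use a transport-collapse scheme, as in \cite{Bre,KQW}. On each future null cone take the invariant measure $d\varpi=d^3k/(8\pi k^0)$. For a distribution function $0\le f\le1$, put
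\[
T[f]=\int k\otimes k\,f\,d\varpi,\qquad S[f]=\int k\,(f-f\log f)\,d\varpi .
\]
Let $f_\beta=e^{g(\beta,k)}$. A computation in the rest frame gives $T[f_\beta]=T(\beta)$, $S[f_\beta]=S(\beta)$ and $\int kf_\beta\,d\varpi=X(\beta)$. Hence the current \eqref{J} of $(T[f],S[f])$ is
\begin{equation}\label{kin}
J=\int k\,\big(f\log(f/f_\xi)-f+f_\xi\big)\,d\varpi .
\end{equation}
The bracket is nonnegative, and it vanishes where $f=f_\xi$.

Fix a step $\delta>0$ and start from $f_{\beta_0}$, with $f=0$ in vacuum. Between the times $t_j=t_0+j\delta$, keep $f$ constant along null geodesics. Geodesics entering through $r=r_*$ carry the value $f_{\beta_*}$, and those leaving are discarded. At each time $t_j$, replace $f$ by the equilibrium $f_\beta$ with the same $P$. This is possible because $P$ is future timelike or zero, while the ratio $4v/(3+v^2)$ of momentum to energy of a state with speed $v$ covers $[0,1)$ exactly once.

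By Liouville's theorem, $T[f]$ and $S[f]$ are divergence-free between the times $t_j$. By \eqref{kin}, $dr(J)\le0$ on the boundary when $\xi=\beta_*$. Each replacement preserves $P$, and it does not decrease $S^t$, by \eqref{kin} with $\xi=\beta$. So $(T[f],S[f])$ satisfies (b), (c) and the initial conditions.

The energy $\mathsf e=-g(k,\del_\tau)$ is constant along geodesics and is locally comparable to $dt(k)$. In a region $\{t+r\le A\}$, the energy on each slice and the total energy discarded are bounded by the initial energy plus the injected energy, uniformly in $\delta$. The entropy is bounded as well, because $0\le f-f\log f\le\mathsf ef+e^{-\mathsf e}$. We pass to a weak-$*$ limit along a sequence $\delta\to0$. The limit satisfies (b), (c) and the initial conditions, all of which are linear.

To check (a), we may assume that $A,B,c$ have compact support. The integral of $A\cdot T[f]+B\cdot S[f]$ over a slice is the integral of
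\[
f\,\frac{A(k,k)}{dt(k)}+(f-f\log f)\,\frac{B(k)}{dt(k)}
\]
against the invariant measure on geodesics. During one step the two fractions change by $o(1)\,\mathsf e$ and $o(1)$, respectively. The slice integral therefore differs from its value just after the last replacement by $o(1)$, plus a bounded multiple of the energy and entropy that cross the boundary during the step. The last error contributes $O(\delta)$ after integration in $t$. Just after a replacement the inequality in (a) holds pointwise, so it holds in the limit.
\end{proof}

\subsection{The sum-of-squares formula}

\begin{lemma}\label{lem:squares}
Let $\beta$ and $\xi$ be states with temperatures $\theta,\bar\theta$ and four-velocities $u,\bar u$. Put
\[
y=\theta^2u-\theta\bar\theta\,\bar u,\qquad z=\theta^2-\bar\theta^2 .
\]
Then the current \eqref{J} of $(T(\beta),S(\beta))$ is
\begin{equation}\label{sq1}
J=\big(z^2+2g(y,y)\big)\,\xi-4g(y,\xi)\,y .
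\end{equation}
If $\xi$ is a $C^1$ solution, $\phi$ is a positive $C^1$ function and $Z=\phi\xi$, then
\begin{equation}\label{sq2}
\phi\,T(\beta)\cdot\nabla\xi-J(\phi)=-\xi(\phi)\,z^2+Q(y,y).
\end{equation}
Here $Q$ is the unique symmetric form such that
\begin{equation}\label{Q}
Q=4\pi_Z+\lambda g\ \text{ for some scalar }\lambda,\qquad Q(Z,\cdot)=2g(Z,Z)\,d\log\phi .
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we may take $\bar\theta=1$ in \eqref{sq1}. With $\gamma=-g(u,\bar u)$,
\[
J=(1-\theta^4)\bar u+4\theta^3(\theta\gamma-1)u,\qquad g(y,y)=2\theta^3\gamma-\theta^4-\theta^2,\qquad g(y,\bar u)=\theta-\theta^2\gamma .
\]
Substitution gives \eqref{sq1}. Since $T(\beta)$ is trace-free and $\pi_\xi^\circ(\bar u,\cdot)=0$, we have
\[
T(\beta)\cdot\nabla\xi=4\theta^4\pi^\circ_\xi(u,u)=4\pi_\xi^\circ(y,y).
\]
So \eqref{sq2} holds with $Q=4\phi\,\pi_\xi^\circ+4\,d\phi\odot\xi^\flat-2\xi(\phi)g$. This form satisfies \eqref{Q}, because $\pi_Z=\phi\pi_\xi+d\phi\odot\xi^\flat$ and $Q(\xi,\cdot)=2g(\xi,\xi)\,d\phi$. The second condition in \eqref{Q} determines $\lambda$.
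\end{proof}

Formula \eqref{sq1} says that, for any vector $W$,
\begin{equation}\label{wave}
-g(J,W)=-z^2g(\xi,W)+4\,\mathsf T_y(\xi,W),\qquad \mathsf T_y=y^\flat\otimes y^\flat-\tfrac12g(y,y)\,g .
\end{equation}
The tensor $\mathsf T_y$ is the energy-momentum tensor of a scalar field with gradient $y$. In particular $J$ is future causal, and $-g(J,W)\asymp z^2+|y|^2$ when $\xi$ and $W$ range over compact sets of future timelike vectors. No closeness of $\beta$ to $\xi$ is required.

\subsection{Decay toward a coercive wind}

\begin{definition}
A \emph{wind} is a future timelike solution $\xi$ of \eqref{sym} on $\Mb$, equal to $\beta_*$ on $r=r_*$, such that $\xi$ is bounded in $C^1(\Mb)$ and $g(\xi,\xi)$ is bounded away from zero. For $p\in(0,1)$, the wind is \emph{$p$-coercive} if there is a function $\phi_p\in C^1(\Mc)$, with $\phi_p\asymp s^{2-p}$, whose form $Q$ satisfies
\begin{equation}\label{coer}
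Q(y,y)\ge c\,s^{1-p}\|y\|^2\qquad\text{for all vectors }y,
\end{equation}
with a constant $c>0$.
\end{definition}

We write $\overline T,\overline S,\overline P$ for the quantities of the wind. By \eqref{geo2}, $g(\overline P,L)$ is bounded. So $\Nc_\kappa(\overline P(t))$ is bounded for every $\kappa<1$. In the next statement, the constants depend only on the geometry, the exponents, and the constants in the definition above.

\begin{proposition}\label{prop:decay}
Let $\xi$ be a $p$-coercive wind, and let $(T,S)$ be an entropy solution with the same boundary data.
\begin{enumerate}
\item For almost all $t_1$, all $t_2>t_1$ in the interval of existence, and all $R>r_*$,
\begin{equation}\label{iled}
\int_{t_1}^{t_2}\!\!\int_{r\le R}J^t\,d\sigma\,dt\le C_R\Big(1+R_1^p\,\Nc\big(P(t_1);R_1\big)\Big),\qquad R_1=R+t_2-t_1+2 .
\end{equation}
\item If $\xi$ is also $\kappa$-coercive, with $p<\kappa<1$, and the solution has initial data at $t_0$, then
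\begin{equation}\label{rate}
\|P(t)-\overline P(t)\|_R\le C_R\big(1+\Nc_\kappa(P_0)\big)\,(t-t_0)^{-(\kappa-p)/2},\qquad t\ge t_0+1 .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
1. \emph{Pointwise inequalities.} We claim that $J$ is future causal and that
\begin{gather}
\phi_p\,T\cdot\nabla\xi-J(\phi_p)\ge c\,s\,\phi_pJ^t,\label{p1}\\
J^t\le Cs^{-2}\big(1-g(P,L)\big),\label{p2}\\
|T-\overline T|\le C_R\big(\delta+\delta^{-1}J^t\big)\qquad(r\le R,\ \ 0<\delta\le1).\label{p3}
\end{gather}
Each assertion is a family of affine inequalities in $(T,S)$ with continuous coefficients. By (a), it suffices to prove them for $(T(\beta),S(\beta))$.

Since $Q(\xi,\xi)=2g(\xi,\xi)\,\xi(\phi_p)$ and $\xi_\ell\ge c$, condition \eqref{coer} gives $-\xi(\phi_p)\ge cs^{1-p}$. By \eqref{sq2}, the left side of \eqref{p1} is at least $cs^{1-p}(z^2+\|y\|^2)$. On the other hand,
\[
\mathsf T_y(\xi,n)=\xi_ny_\ell^2-y_\ell\,g(y_H,\xi_H)+\tfrac12\xi_\ell|y_H|^2
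\]
does not involve $y_n$. Hence \eqref{geo2} and \eqref{wave} give
\[
J^t\le Cs^{-2}\big(z^2+y_\ell^2+|y_H|^2\big)+C\big(z^2+|y|^2\big)\le Cs^{-2}\big(z^2+\|y\|^2\big).
\]
This proves \eqref{p1}. For \eqref{p2}, use $J^t\le X(\xi)^t-g(P,\xi)$ and the fact that $C(\ell+n)-\xi$ is future causal. For \eqref{p3}, note that $T(\beta)$ is quadratic in $(\theta^2u,\theta^2)$ and that $|\theta^2u-\bar\theta^2\bar u|\le C(|y|+|z|)$. Thus $|T-\overline T|\le C(|y|+|z|+|y|^2+z^2)$, while $J^t\ge c_R(z^2+|y|^2)$ for $r\le R$.

2. \emph{Integration.} For an integer $A$, let $\eta$ be a smooth nonincreasing function equal to $1$ on $(-\infty,A]$ and to $0$ on $[A+1,\infty)$. Apply (c) with the wind $\xi$ and the test function $\phi_p\,\eta(t+r)$, multiplied by a cutoff in $t$. We have $\dv X(\xi)=0$ and $J(\eta(t+r))\le0$. So \eqref{p1} yields, in the sense of distributions,
\begin{equation}\label{mono}
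\frac d{dt}\int\eta\,\phi_pJ^t\,d\sigma+c\int\eta\,s\,\phi_pJ^t\,d\sigma\le0 .
\end{equation}
If there are initial data, the first integral starts below its initial value. By \eqref{p2}, $\phi_pJ^t\le Cr^p(1-g(P,L))$. Also $\int r^p\,d\sigma<\infty$, because $p<1$. Taking $A=\lceil R+t_2\rceil$, we obtain \eqref{iled}.

3. \emph{The rate.} Take $t_0=0$ and assume that $D:=1+\Nc_\kappa(P_0)$ is finite. Let $E_p(t)=\int\phi_pJ^t\,d\sigma$, and define $E_\kappa$ likewise. Letting $A\to\infty$ in \eqref{mono}, we find that both functions are at most $CD$. We may take them nonincreasing and right-continuous. Splitting the integral at a radius $R'$ gives
\[
E_p\le R'\int s\,\phi_pJ^t\,d\sigma+C(R')^{p-\kappa}E_\kappa .
\]
Integrate this over $(t/2,t)$, use \eqref{mono}, and choose $R'=ct/8$. The result is
\[
E_p(t)\le\tfrac14E_p(t/2)+CD\,t^{p-\kappa}.
\]
So $F(t)=t^{\kappa-p}E_p(t)$ satisfies $F(t)\le\frac12F(t/2)+CD$. Since $F\le CD$ on $(0,1]$, it follows that $F\le CD$ for all $t$. Now \eqref{p3} with $\delta=t^{-(\kappa-p)/2}$ gives \eqref{rate} for almost every $t\ge1$. Weak continuity of $P$ extends it to every such $t$.
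\end{proof}

\section{The Euler--Kerr model with random boundary forcing}\label{sec4}

\subsection{Ergodicity properties}

Let $(\Theta^t)_{t\in\R}$ be a measure-preserving flow on a probability space $(\Omega,\mathcal F,\mathsf P)$. The boundary data form a stationary process $\beta_*(t,\cdot\,;\omega)=\beta_*(0,\cdot\,;\Theta^t\omega)$. We assume that, almost surely, they belong to one of two classes defined by deterministic constants.

\begin{itemize}
\item[(A)] \emph{Fast injection with fluctuations of any size.} For a given constant $K$,
\[
\beta_*=\Gamma\,b_\ell\,\ell+b_H+\Gamma^{-1}b_n\,n,\qquad \|b\|_{C^3}\le K,\qquad g(b,b)\le-1/K,
\]
where $b$ is a future timelike field along the boundary and $\Gamma\ge\Gamma_0$ is a constant.
\item[(B)] \emph{Any supersonic speed with small fluctuations.} Here $a=0$ and $\|\beta_*-\xi^0|_{r=r_*}\|_{C^3}\le\eta_0$, where $\xi^0$ is a given steady flow \eqref{steady} with $v(r_*)>1/\sqrt3$.
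\end{itemize}

In (A), the source is an arbitrary smooth bounded process $b$, boosted outward. Its Lorentz factor is comparable to $\Gamma$. The requirement $\Gamma\ge\Gamma_0$ plays the role of the escape-velocity condition in \cite{BL}. No mixing assumption is made.

\begin{theorem}[One force, one solution]\label{thm:main}
Let $|a|\le M$, $r_*>\rph$ and $0<p<\kappa<1$. For every $K$ there is $\Gamma_0$, and for every $\xi^0$ there is $\eta_0>0$, such that the following holds under (A) or (B).
\begin{enumerate}
\item (Existence.) There is a stationary wind $\xi_\omega$, that is, $\xi_\omega(t,\cdot)=\xi_{\Theta^t\omega}(0,\cdot)$. Its value at time $t$ is a measurable function of the forcing up to time $t$.
\item (Attraction.) Almost surely, for every $t_0$, for all initial data with $\Nc_\kappa(P_0)<\infty$, and for every entropy solution with these data at time $t_0$,
\[
\|P(t)-\overline P_\omega(t)\|_R\le C_R\big(1+\Nc_\kappa(P_0)\big)\,(t-t_0)^{-(\kappa-p)/2},\qquad t\ge t_0+1,\quad R>r_* .
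\]
The constants $C_R$ are deterministic. In particular, $\xi_\omega$ is a one-point attractor, both forward ($t\to+\infty$) and in the pullback sense ($t_0\to-\infty$).
\item (Uniqueness.) Let $(T,S)$ be a random entropy solution defined for all $t\in\R$, possibly on a larger probability space, and jointly stationary with the forcing. Suppose that almost surely, for almost every $t$,
\[
\Nc(P(t);R)=o(R^{1-p})\qquad\text{as }R\to\infty .
\]
Then $(T,S)=(T(\xi_\omega),S(\xi_\omega))$ almost surely.
\end{enumerate}
\end{theorem}

Thus, within this growth class, the forcing has exactly one stationary coupling with a solution. The solution is a factor of the forcing, so it is ergodic or mixing whenever the forcing is. By Theorem~\ref{thm:exist}, part 2 applies to at least one solution for each choice of data.

\subsection{Construction of the wind}

We solve \eqref{sym} from $s=s_*$ to $s=0$, with $s$ as the evolution variable. We use the classical theory of quasilinear symmetric hyperbolic systems in uniformly local Sobolev spaces (\cite{Kato}; see also \cite[Chapter~16]{Taylor}), here on the three-dimensional manifold $\R\times S^2$. It provides the following two facts.

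First, data bounded in $H^3_{\rm ul}$, with values in a compact set of states where the leading matrix is positive definite, launch a unique solution that is bounded in $C^1$. The lifespan and the bounds depend only on the bounds for the data, the positivity of the leading matrix, the derivatives of the coefficients in the tangential and state variables, and one derivative of the leading matrix in the evolution variable. Second, a smooth solution on a compact interval persists, and changes little in $C^1$, under small $H^3_{\rm ul}$ perturbations of its data.

\begin{lemma}\label{lem:wind}
Under (A), with $r_*>2M$ and $\Gamma_0$ large, there is a unique wind. With $\eps=1/\Gamma$, it has the form
\begin{equation}\label{boost}
\xi=\eps^{-1}b_\ell\,\ell+b_H+\eps\,b_n\,n,\qquad \|b\|_{C^1(\Mb)}\le C,\qquad g(b,b)\le-1/C,\qquad |\ell(b_\ell)|\le C\eps,
\end{equation}
where $C$ does not depend on $\eps$. Under (B), with $r_*>3M$ and $\eta_0$ small, there is a unique wind, and $\|\xi-\xi^0\|_{C^1(\Mb)}\to0$ uniformly as $\eta_0\to0$.
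\end{lemma}

\begin{proof}
In case (B), the field $\xi^0$ is smooth on $\Mb$. For $\zeta=-ds$ we have $\zeta_0/|\vec\zeta\,|=v\ge v(r_*)>1/\sqrt3$ in its rest frame. So \eqref{hyp} and the persistence property apply.

In case (A), let $\Lambda$ be the isometry of each tangent space given by $\Lambda\ell=\eps^{-1}\ell$, $\Lambda n=\eps n$ and $\Lambda|_H=\mathrm{id}$. Write $\xi=\Lambda b$. Then \eqref{sym} is equivalent to
\begin{equation}\label{resc}
\Ac^{ijk}(b)\,\pi^\eps_{ik}=0,\qquad \pi^\eps=\eps\,\pi_\xi(\Lambda\,\cdot,\Lambda\,\cdot).
\end{equation}
The symbol of this system at a covector $\zeta$ is the symmetric matrix $\Ac^{ijk}(b)(\zeta\circ\eps\Lambda)_i$. For $e,e'\in H$, the identities \eqref{geo1} give
\begin{gather*}
\pi^\eps(\ell,\ell)=-\ell(b_n),\qquad 2\pi^\eps(\ell,n)=-\ell(b_\ell)+O(\eps),\\
2\pi^\eps(\ell,e)=g(\nabla_\ell b_H+\nabla_{b_H}\ell,e)+O(\eps),\qquad
\pi^\eps(e,e'),\ \pi^\eps(e,n),\ \pi^\eps(n,n)=O(\eps).
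\end{gather*}
Each $O(\eps)$ here is $\eps$ times a linear expression in $(b,\nabla b)$, whose coefficients are smooth on $\Mb$ and polynomial in $\eps$. In other words,
\[
\pi^\eps=-n^\flat\odot(Db)^\flat+O(\eps),\qquad Db=\ell(b_\ell)\,\ell+(\nabla_\ell b_H+\nabla_{b_H}\ell)_H+\ell(b_n)\,n .
\]

The operator $D$ is a covariant derivative along $\ell$. It annihilates $\ell$ and $n$, and it preserves $g$ because $\pi_\ell|_{H\times H}=0$. Use $D$-parallel transport to identify the tangent spaces along each integral curve of $\ell$. Then $D=\ell(s)\del_s$, and the matrix $A^0(b)=-\Ac^{ijk}(b)n_i$ has no explicit dependence on $s$. It is positive definite by \eqref{hyp}, since $n$ is future null.

Divide \eqref{resc} by $-\eps\,\ell(s)$ and set $s'=\eps(s_*-s)$. Using \eqref{geo2}, we obtain a symmetric system on $\R\times S^2$ of the form
\[
\big(A^0(b)+\eps^2\widetilde A^0\big)\,\del_{s'}b+\sum_{j=1}^3A^j\del_jb=F .
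\]
Here $\widetilde A^0,A^j,F$ are smooth functions of $b$, $\eps$ and the point of $\Mb$, independent of $\tau$. Their tangential derivatives are bounded uniformly in $\eps$. The explicit $s'$-derivative of the leading matrix is $O(\eps)$. Hence, for some $s_0'>0$ independent of $\eps$, the solution exists with uniform bounds for $0\le s'\le\min(s_0',\eps s_*)$. If $\eps s_*\le s_0'$, it covers $\Mb$. Finally, $Db=O(\eps)$ because $\del_{s'}b$ is bounded.
\end{proof}

\subsection{Construction of the multiplier}

Let $m$ be $s^{2-p}$ times a smooth positive function on $\Mb$ that does not depend on $\tau$. Given a wind, we choose $\phi_p=m/\xi_\ell$. Then
\[
Z=m\Zh,\qquad \Zh=\ell+V,\qquad V\in H\oplus\R n .
\]
The point of this choice is that the $\ell$-component of $Z$ is not random. As a result, the fluctuations respect the degeneracy of the norm $\|\cdot\|$ at null infinity.

\begin{lemma}\label{lem:pert}
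With this choice of $\phi_p$,
\begin{equation}\label{split}
Q=Q_0+4\pi_{mV}+m\,\mathsf r\,g,\qquad Q_0=4\pi_{m\ell}-2\ell(m)\,g,
\end{equation}
where
\[
\mathsf r=4\pi_{\Zh}(\Zh,n)-2V(\log m)+2g(\Zh,\Zh)\,n(\log\xi_\ell).
\]
Moreover, for every $C^1$ section $W$ of $H\oplus\R n$ and every vector $y$,
\begin{equation}\label{err}
|W(\log m)|\le C|W|,\qquad \frac sm\,|\pi_{mW}(y,y)|\le C\|W\|_{C^1}\|y\|^2,\qquad s\,|g(y,y)|\le C\|y\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Evaluate the second condition in \eqref{Q} on $n$, and use $g(\Zh,n)=-1$. This gives
\[
\lambda=4\pi_Z(\Zh,n)-2m\,g(\Zh,\Zh)\,n(\log\phi_p).
\]
Since $\pi_Z=m\pi_{\Zh}+dm\odot\Zh^\flat$, the terms containing $n(m)$ cancel, and $\lambda=-2\ell(m)+m\mathsf r$. This is \eqref{split}.

The first bound in \eqref{err} follows from \eqref{geo2}, and the third is immediate. For the second, write
\[
\frac sm\,\pi_{mW}(y,y)=s\,\pi_W(y,y)+s\,y(\log m)\,g(W,y).
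\]
We have $g(W,n)=0$. Since $\nabla_nn\parallel n$, this implies $\pi_W(n,n)=-g(W,\nabla_nn)=0$. Therefore
\[
|\pi_W(y,y)|\le C\|W\|_{C^1}\|y\|\,|y|,\qquad |g(W,y)|\le C|W|\,\|y\| .
\]
To conclude, observe that $s|y|\le C\|y\|$ and $s|y(\log m)|\le C\|y\|$.
\end{proof}

The photon orbits enter through the next lemma.

\begin{lemma}\label{lem:kerr}
Let $r_*>\rph$ and $p\in(0,1)$. Put $m=\chi/\Sigma$ with $\chi=\sqrt\Delta\,(r+R_0)^{p-1}$. If $R_0$ is large enough, then on $\Mc$
\[
\frac sm\,Q_0(y,y)\ge c\big(|y_H|^2+s^2y_n^2\big),\qquad -s\,\ell(\log m)\ge c .
\]
\end{lemma}

\begin{proof}
Set $\nu=2r/\Sigma$, $\mu=\chi'/\chi$ and $\mu_0=(r-M)/\Delta$. Then $-\ell(\log m)=\Sigma(\nu-\mu)$. Put $N=\Sigma n$. The field $m\ell=\chi\del_r$ commutes with $e_1$ and $e_2$, and
\begin{gather*}
[\chi\del_r,\del_r]=-\chi\mu\,\del_r,\qquad [\chi\del_r,N]=\chi\Big(2r\,\del_\tau+\Delta\big(\tfrac12\mu-\mu_0\big)\del_r\Big),\\
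\Sigma\,\del_\tau=N+\tfrac12\Delta\,\del_r-a\sin\vartheta\,e_2 .
\end{gather*}
With indices raised, $2\pi_{m\ell}$ equals $-\mathcal L_{\chi\del_r}g^{-1}$. By \eqref{metric}, this is
\[
2\chi\,\del_r\odot\Big((\nu-\mu)N+\tfrac12\Delta(\nu+\mu-2\mu_0)\,\del_r-\nu a\sin\vartheta\,e_2\Big).
\]
The term $\del_r\odot N$ cancels in $Q_0=4\pi_{m\ell}+2\chi(\nu-\mu)g$. Writing $Y=\sqrt\Delta\,y_n/\Sigma$, we find
\begin{align*}
\frac{Q_0(y,y)}{2\chi}&=(\nu-\mu)|y_H|^2+(\nu+\mu-2\mu_0)Y^2+\frac{2\nu a\sin\vartheta}{\sqrt\Delta}\,g(y,e_2)\,Y\\
&\ge\big(G-|\mu-\mu_0|\big)\big(|y_H|^2+Y^2\big),\qquad G:=\nu-\mu_0-\frac{\nu|a|\sin\vartheta}{\sqrt\Delta}.
\end{align*}

We claim that $G>0$ for $r>\rph$. With $w=|a|\sin\vartheta$,
\[
\Sigma\Delta\,G=2r\Delta-2r\sqrt\Delta\,w-(r-M)(r^2+a^2-w^2).
\]
This decreases in $w\in[0,|a|]$, because $|a|<\sqrt\Delta$ for $r>2M$. Its value at $w=|a|$ is $r(r^2-3Mr+2a^2-2|a|\sqrt\Delta)$. That value is positive for $r>\rph$, since
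\[
(r^2-3Mr+2a^2)^2-4a^2\Delta=r\big(r(r-3M)^2-4Ma^2\big).
\]

Now $rG\to1$ as $r\to\infty$, uniformly in $\vartheta$, while $r|\mu-\mu_0|=(1-p)\,r/(r+R_0)$. Choose $R_1$ such that $rG\ge1-p/2$ for $r\ge R_1$. Then choose $R_0$ so large that $r|\mu-\mu_0|\le\frac12rG$ for $r_*\le r\le R_1$. This gives $G-|\mu-\mu_0|\ge cs$ on $\Mc$. Both assertions follow, because $\chi/m=\Sigma\asymp s^{-2}$, $|Y|\asymp s|y_n|$, and $\nu-\mu\ge G-|\mu-\mu_0|$.
\end{proof}

\begin{proposition}\label{prop:coer}
Let $r_*>\rph$ and $p\in(0,1)$. If $\Gamma_0$ is large enough, or $\eta_0$ is small enough, the wind of Lemma~\ref{lem:wind} is $p$-coercive. The constants are the same for all boundary data in (A) with given $K$ and $\Gamma$, and for all boundary data in (B).
\end{proposition}

\begin{proof}
1. \emph{Case (A).} Take $m$ from Lemma~\ref{lem:kerr}. In this step $c$ and $C$ do not depend on $\eps$. By \eqref{boost},
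\[
\|V\|_{C^1}\le C\eps,\qquad g(\Zh,\Zh)=-\eps^2q,\qquad q=-g(b,b)/b_\ell^2\asymp1 .
\]
Since $\pi_\ell(\ell,n)=0$, we also have $|\mathsf r|\le C\eps$. Decompose a vector as $y=y_\ell\Zh+y'$, with $y'\in H\oplus\R n$. Lemmas~\ref{lem:pert} and~\ref{lem:kerr} give
\[
\frac sm\,Q(y',y')\ge(c-C\eps)\|y'\|^2 .
\]
The form $Q_0$ gives no control in the remaining direction. There we use \eqref{Q}, which comes from the Euler equations and determines $Q(\Zh,\cdot)$ exactly:
\[
\frac sm\,Q(\Zh,\cdot)=-2\eps^2q\,s\,d\log\phi_p,\qquad \log\phi_p=\log m-\log b_\ell+\log\eps .
\]
By \eqref{boost}, \eqref{err} and Lemma~\ref{lem:kerr},
\[
-s\,\Zh(\log\phi_p)\ge c-C\eps,\qquad s\,|y'(\log\phi_p)|\le Cs|y'|\le C\|y'\| .
\]
For small $\eps$ we conclude that
\[
\frac sm\,Q(y,y)\ge c\eps^2y_\ell^2-C\eps^2|y_\ell|\,\|y'\|+c\|y'\|^2\ge\frac c2\big(\eps^2y_\ell^2+\|y'\|^2\big).
\]
Since $\|y\|^2\le C(y_\ell^2+\|y'\|^2)$, this is \eqref{coer}, with a constant of order $\eps^2$.

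2. \emph{Case (B).} Take $m=\frac12(1+v)\varrho^{p-2}$, where $v$ is the speed of $\xi^0$. For the wind $\xi^0$ this gives $Z=\varrho^p(\del_t+v\del_x)$, with $\phi_p$ independent of $t$. The conditions \eqref{Q} are conformally covariant, so we may compute in the metric $\varrho^2g$. Put $k=(r-3M)/r^2\asymp s$. In that metric,
\[
\pi_Z=\varrho^p\big(-pk\,dt\odot dx+(pkv+\del_xv)\,dx^2+kv\,\varrho^2g_{S^2}\big),\qquad \del_xv=\frac{2kv(1-v^2)}{3v^2-1}.
\]
The condition $Q(Z,\del_t)=0$ gives $\lambda=-2pkv\varrho^p$. Returning to $g$, we find that the form of $\xi^0$ is
\[
Q^0=2k\varrho^{p-2}\Big[pv\Big(dt-\frac{dx}v\Big)^2+(1-v^2)\Big(\frac{4v}{3v^2-1}-\frac pv\Big)dx^2+(2-p)\,v\,\varrho^2g_{S^2}\Big].
\]
Here $1-v\asymp s^2$ and $4v/(3v^2-1)-p/v\ge1/3$. Moreover $y_n=(dt-dx)(y)$ and $\varrho^2y_\ell=dx(y)+\frac12y_n$. So the square bracket, evaluated on $y$, is at least $cs^{-2}\|y\|^2$, and $Q^0$ satisfies \eqref{coer}.

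For the perturbed wind keep the same $m$. By \eqref{split}, $Q-Q^0=4\pi_{m(V-V^0)}+m(\mathsf r-\mathsf r^0)g$. By \eqref{err},
\[
\frac sm\,|(Q-Q^0)(y,y)|\le C\|\xi-\xi^0\|_{C^1}\|y\|^2 .
\]
Hence \eqref{coer} persists when $\eta_0$ is small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Choose $\Gamma_0$ or $\eta_0$ so that Lemma~\ref{lem:wind} holds and Proposition~\ref{prop:coer} applies to both exponents $p$ and $\kappa$. Let $\xi_\omega$ be the wind with boundary data $\beta_*(\cdot\,;\omega)$. Part 2 is then \eqref{rate}.

Uniqueness in Lemma~\ref{lem:wind} and invariance under time translations give stationarity. By uniqueness and the Arzel\`a--Ascoli theorem, the wind depends continuously on its boundary data for locally uniform convergence. Hence it is measurable. Suppose that two boundary data in the same class agree up to time $t$. Up to that time, each wind is an entropy solution for the other's boundary data, and its $\Nc_\kappa$ is bounded. Letting $t_0\to-\infty$ in \eqref{rate} shows that the two winds agree up to time $t$. This proves part 1.

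For part 3, let $J$ be the current of $(T,S)$ relative to $\xi_\omega$. Fix $R$ and put
\[
Y_j=\int_j^{j+1}\!\!\int_{r\le R}J^t\,d\sigma\,dt .
\]
This is a stationary nonnegative sequence. Almost surely there is a time $t_1<0$ at which both \eqref{iled} and the growth condition hold. Hence $Y_0+\dots+Y_{k-1}=o(k)$ almost surely. By stationarity and bounded convergence,
\[
\mathsf E\min(Y_0,1)=\mathsf E\Big[\frac1k\sum_{j<k}\min(Y_j,1)\Big]\longrightarrow0 .
\]
So $J^t=0$ almost surely, and $J=0$ because $J$ is causal. Letting $\delta\to0$ in \eqref{p3} gives $T=\overline T$. Then \eqref{J} gives $S=\overline S$. \qed

\section{Concluding remarks}\label{sec5}

\subsection{Trapped radiation and radiation from infinity}

In the class of Definition~\ref{def}, neither the radius $\rph$ nor the restriction to sublinear growth can be improved.

\begin{proposition}
Let $(T,S)$ be a stationary entropy solution.
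\begin{enumerate}
\item If $2M<r_*\le\rph$, there is another stationary entropy solution with the same forcing, which differs from $(T,S)$ only on $r=\rph$.
\item For every $r_*>2M$, there is another stationary entropy solution $(T+T',S)$ with the same forcing and with $\Nc(P';R)\asymp R$ for large $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k$ be future null. In the hypothesis of (a), take $\theta=1$ and $u=jk+O(1/j)$, and let $j\to\infty$. This gives $A(k,k)\ge0$. So (a) is preserved when we add to $T$ a tensor $T'$ equal to $k\otimes k$ times a nonnegative measure. The left side of (c) then changes by $-\int T'\cdot\nabla(\phi\xi)\,dV$.

For part 1, take $T'dV=k\otimes k\,dt\,d\varphi$ on the cylinder $\{r=\rph,\ \vartheta=\pi/2\}$. Here $k$ is the combination of $\del_\tau$ and $\del_\varphi$, with constant coefficients, that is tangent to the circular photon orbits. Then $\nabla_kk=0$ on the cylinder. So $\int T'\cdot\nabla Y\,dV=\int k(g(Y,k))\,dt\,d\varphi=0$ for every compactly supported $Y$. Thus (b) and (c) are preserved.

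For part 2, take $T'=k\otimes k$ with $k=2\Sigma^2n/\Delta$. This field is the reflection of $\ell$, so it is geodesic and divergence-free, and $\dv T'=0$. The change in (c) is the boundary integral of $\phi\,k(r)\,g(k,\xi)\ge0$. Finally, $-g(P',L)\asymp r^2$.
\end{proof}

\subsection{Standing shocks inside the photon sphere}

On a Schwarzschild background, 1F1S fails inside the photon sphere even for piecewise smooth, spherically symmetric flows. The reason is that a steady radiation flow sees the photon sphere as the throat of a nozzle. For the coincidence of the sonic point with the photon sphere, see \cite{KH}; for standing shocks in nozzles, see \cite{Liu}. Let $r_1\approx2.39M$ be the solution of $\varrho^2=\frac{81\sqrt3}4M^2$ in $(2M,3M)$.

\begin{proposition}
Let $a=0$ and $2M<r_*<3M$. There are constant, radial, supersonic boundary data that admit two distinct steady entropy solutions. Both are piecewise smooth, attain the boundary data, and have finite $\Nc_\kappa$ for all $\kappa<1$. If $r_*\le r_1$, this happens for every sufficiently large Lorentz factor.
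\end{proposition}

\begin{proof}
The function $\varrho^2$ has the nondegenerate minimum $27M^2$ at $r=3M$, and $h$ has a nondegenerate maximum at $1/\sqrt3$. So for $C_0=C_c:=6\sqrt3M^2$, equation \eqref{steady} has a smooth transonic solution $v_c$ that increases from $0$ to $1$. It satisfies $v_c(r_1)=1/3$ and $v_c(3M)=1/\sqrt3$. For $C_0<C_c$, there is a supersonic solution on all of $r>2M$.

The ratio of momentum flux to energy flux is $(1+3v^2)/(4v)$. Hence a standing shock joins two flows \eqref{steady} exactly when $v_-v_+=1/3$ and $C_0/c_0^4$ is continuous. The entropy flux $4C_0/c_0^3$ then increases across the shock if and only if $C_0$ does. This is the case when $v_->1/\sqrt3$, because
\[
h\Big(\frac1{3v}\Big)-h(v)=\frac{(3v^2-1)^3}{27v^3}.
\]

Choose $r_s\in(\max(r_*,r_1),3M)$. Put $v_-=1/(3v_c(r_s))\in(1/\sqrt3,1)$ and $C_-=\varrho(r_s)^2h(v_-)<C_c$. The first solution is the supersonic flow with constant $C_-$. The second agrees with it for $r<r_s$, and for $r>r_s$ it is the transonic flow with the same energy flux. Both are regular at null infinity by Section~\ref{sec:steady}, so $\Nc_\kappa$ is finite. If $r_*\le r_1$, let $r_s\downarrow r_1$. Then $C_-$ tends continuously to $0$, and the boundary Lorentz factor tends to infinity.
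\end{proof}

\subsection{Questions left open}

Theorem~\ref{thm:main} does not treat sources so rough or so slow that shocks persist in the stationary regime. Given the non-uniqueness results for entropy solutions, we expect that a stronger selection principle would be needed there. We have also used the radiation equation of state twice, for conformal invariance and for Lemma~\ref{lem:squares}, and we make no claim about other pressure laws.

\end{document}
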